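# The isomorphism problem for deformations of C\*-algebras of right-angled Artin monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Eilers–Li–Ruiz classification to C\*-algebras generated by isometries with $s_v^*s_w=q_{vw}s_ws_v^*$, where $|q_{vw}|\le 1$. If the graph with edges $\{|q_{vw}|=1\}$ has no vertex adjacent to all others, the algebra is isomorphic to the C\*-algebra of the right-angled Artin monoid of that graph. For finite graphs, we show that the phases between vertices adjacent to all others are isomorphism invariants. As special cases we settle the isomorphism problems for $q_{ij}$-commuting isometries with $|q_{ij}|<1$ and for $q$-twisted tensor products of Cuntz–Toeplitz algebras.

## 1. Introduction

Let $V$ be a countable set, and let $q=(q_{vw})_{v\ne w}$ satisfy $q_{wv}=\overline{q_{vw}}$ and $|q_{vw}|\le1$. Define the universal C\*-algebra
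$$\mathcal E_q=C^*\big(s_v,\ v\in V\ \big|\ s_v^*s_v=1,\ \ s_v^*s_w=q_{vw}s_ws_v^*\ \ (v\neq w)\big).$$
Let $\Gamma=\Gamma(q)$ be the graph on $V$ in which $v,w$ are adjacent when $|q_{vw}|=1$. If all $q_{vw}\in\{0,1\}$, then $\mathcal E_q$ is the semigroup C\*-algebra $C^*(A_\Gamma^+)$ of Crisp and Laca [CL].

A *component* means a connected component of the complement of $\Gamma$, that is, a co-irreducible component. Let $T$ be the set of vertices adjacent to all other vertices; these form the one-point components. For finite $W\subseteq V$, put $\chi(W)=\sum(-1)^{|L|}$, where $L$ runs over the cliques in $W$, including the empty clique.

### Previous results

* **Entries in $\{0,1\}$.** Eilers, Li and Ruiz [ELR, Theorem 4.2] classified these algebras for all countable graphs. For finite graphs, $|T|$ and the multiset of numbers $|\chi(S)|$ form a complete stable isomorphism invariant, where $S$ runs over the components with $|S|>1$. Adding $\prod_S\chi(S)$ gives a complete isomorphism invariant.
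* **All $|q_{vw}|<1$, with $V$ finite.** The algebra was known to be the Cuntz–Toeplitz algebra if $\max|q_{vw}|<\sqrt2-1$ [JSW] or $|V|=2$ [JPS]. Kuzmin and Pochekai [KP] proved nuclearity and faithfulness of the Fock representation in general. The general isomorphism is a case of a conjecture from [JSW], and is recorded as open in [KOPY].
* **Twisted products $\mathcal E^\lambda_{n,m}$, with $n,m\ge2$ and $|\lambda|=1$.** Here $q$ vanishes within two blocks of sizes $n,m$ and equals $\lambda$ from the first block to the second. The largest ideal and the simple quotient are independent of $\lambda$ [KOPY]; see also [KOPWY]. Whether $\mathcal E^\lambda_{n,m}\cong\mathcal E^1_{n,m}$ is left open in [KOPY].
* **All $|q_{vw}|=1$.** The classification for two generators is known [JPS, W].

### New results

Call $q$ *split* if $q_{tv}=1$ whenever $t\in T$ and $v\notin T$. This is automatic if $T=\emptyset$, if $T=V$, or if all entries are nonnegative. In particular, all four families above are split.

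**Theorem A.** *Let $V$ be countable. If $T=\emptyset$, then $\mathcal E_q\cong C^*(A^+_{\Gamma(q)})$. More generally, if $q$ is split, then*
$$\mathcal E_q\cong\mathcal E_{q|_T}\otimes C^*(A^+_{\Gamma\setminus T}).$$

**Theorem B.** *Let $q,q'$ be indexed by finite nonempty sets, and consider the following conditions.*

1. *Some bijection $T\to T'$ carries $q|_T$ to $q'|_{T'}$.*
2. *The multisets of numbers $|\chi(S)|$, over the components with $|S|>1$, agree.*
3. *The products $\prod_{|S|>1}\chi(S)$ agree.*

*If $\mathcal E_q$ and $\mathcal E_{q'}$ are stably isomorphic, then 1 and 2 hold, and $q$ is split if and only if $q'$ is. If they are isomorphic, then 3 also holds.*

*Conversely, for split $q,q'$, conditions 1–2 imply stable isomorphism and conditions 1–3 imply isomorphism.*

The following consequences are immediate.

**Corollary C.**

* (a) *If $q_{tv}=1$ for all $t\in T$ and $v\ne t$, then $\mathcal E_q\cong C^*(A^+_{\Gamma(q)})$. Thus the classification in [ELR] holds verbatim for all such $q$ on countable sets. For finite $V$, this condition is also necessary for the isomorphism.*
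* (b) *If all $|q_{vw}|<1$, then $\mathcal E_q$ is the Cuntz–Toeplitz algebra on $|V|$ generators when $V$ is finite, and is $\mathcal O_\infty$ when $V$ is infinite.*
* (c) *$\mathcal E^\lambda_{n,m}\cong\mathcal E^1_{n,m}$ for all $n,m\geq2$ and $|\lambda|=1$.*

When neither $q$ nor $q'$ is split, Theorem B gives only necessary conditions. We do not classify such pairs.

We borrow several ideas. Adding one vertex at a time goes back to Ivanov [I]. A finite-dimensional filtration of the gauge-invariant subalgebra appears in [KP] for $|q_{vw}|<1$. Section 3 adapts Cuntz's compression argument for $\mathcal O_n$. Classifying first modulo the compact operators $\mathbb K$ follows [ELR].

## 2. Structure and vacuum projections

To treat paths of parameters, in this section we allow coefficients in $C=C(Z)$, where $Z$ is a point or $[0,1]$. We assume that $q_{vw}\in C$ is unitary on edges of $\Gamma$, and that $\|q_{vw}\|<1$ otherwise.

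For $W\subseteq V$, let $\mathcal E_W$ be the universal C\*-algebra generated by a central unital image of $C$ and isometries $s_v$, $v\in W$, satisfying the relations. Write $\mathcal E=\mathcal E_V$. The gauge action of $\mathbb T^V$ rotates the generators.

For a word $\alpha$, let $s_\alpha$ be the corresponding product, and let $d(\alpha)\in\mathbb N^{(V)}$ count its letters. Write $q_{v\alpha}$ for the product of the $q_{vw}$ over the letters $w$ of $\alpha$, with multiplicity. Define $\lambda_\alpha$ similarly for any family $(\lambda_w)$. If $v$ does not occur in $\alpha$, then
$$s_v^*s_\alpha=q_{v\alpha}s_\alpha s_v^*,\qquad s_v^*s_{\alpha v\beta}=q_{v\alpha}s_{\alpha\beta}.\tag{1}$$
Consequently, for all words $\alpha,\beta$,
$$s_\alpha^*s_\beta\in C\,s_{\beta'}s_{\alpha'}^*,\qquad d(\beta')=(d(\beta)-d(\alpha))_+,\quad d(\alpha')=(d(\alpha)-d(\beta))_+.\tag{2}$$
So the *polynomials*, meaning the $C$-linear combinations of monomials $s_\alpha s_\beta^*$, form a dense \*-subalgebra.

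If $v,w$ are adjacent, the isometries $x=s_ws_v$ and $y=q_{vw}s_vs_w$ satisfy $y^*x=1$. Hence
$$s_ws_v=q_{vw}s_vs_w.\tag{3}$$

We use the following facts about a full separable correspondence $\mathcal X$, with injective left action, over a separable algebra $A$. Its Toeplitz algebra on the Fock module $\bigoplus_{n\geq0}\mathcal X^{\otimes n}$ is universal for Toeplitz representations, and the inclusion of $A$ is a KK-equivalence [P, Theorems 3.4 and 4.4]. The Toeplitz algebra is nuclear if $A$ is [Ka, Theorem 7.2].

**Proposition 2.1.** *Let $W\subseteq V$.*

* (a) *$\mathcal E_W$ is nuclear and satisfies the UCT, with $K_0=\mathbb Z[1]\cong\mathbb Z$ and $K_1=0$. For $L\subseteq W$, the map $\mathcal E_L\to\mathcal E_W$ is injective.*
* (b) *For contractions $\lambda_w\in C$, there is a $C$-linear unital completely positive map on $\mathcal E_W$ with*
$$\Phi_\lambda(s_\alpha s_\beta^*)=\lambda_\alpha\overline{\lambda_\beta}\,s_\alpha s_\beta^*.$$
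*Taking $\lambda=1_L$ gives a conditional expectation $E_L$ onto $\mathcal E_L$. We put $\omega=E_\emptyset$.*
* (c) *If $W$ is finite, $\omega$ vanishes on no nonzero ideal of $\mathcal E_W$.*
* (d) *Suppose $W$ is finite and $\lambda_w$ is unitary for $w\in L$. For gauge-invariant $a\ge0$,*
$$\Phi_\lambda(a)\ge\prod_{w\in W\setminus L}(1-\|\lambda_w\|^2)\,E_L(a).$$

*Proof.* Parts (a) and (b) pass to inductive limits, so we use induction on finite $W$. The empty case is trivial.

Fix any $v\in W$. Let $A=\mathcal E_{W\setminus\{v\}}$, and let $\Phi$ be the map in (b) on $A$ with $\lambda_w=q_{vw}$. In a unital representation of $A$, an isometry $s$ satisfies
$$s^*as=\Phi(a)\qquad(a\in A)\tag{4}$$
if and only if it commutes with $C$ and $s^*s_w=q_{vw}s_ws^*$ for all $w$. The "if" direction follows from (1). Conversely, for $a\in C$ or $a=s_w^*$ we have $\Phi(a^*a)=\Phi(a)^*\Phi(a)$. Then (4) gives $(as-s\Phi(a))^*(as-s\Phi(a))=0$, which yields the relations.

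Let $\mathcal X$ be the separated completion of $A\odot A$ for the inner product
$$\langle a\otimes b,a'\otimes b'\rangle=b^*\Phi(a^*a')b'.$$
It is full, and its left and right actions of $C$ agree. The kernel of the left action is an ideal annihilated by $\Phi$, hence by $\omega=\omega\Phi$, so it is zero. Isometries satisfying (4) correspond to Toeplitz representations through $a\otimes b\mapsto asb$. Thus $\mathcal E_W$ is the Toeplitz algebra of $\mathcal X$, which proves (a).

Write $\ell_\xi$ for the creation operators. For a contraction $\mu\in C$, the isometric bimodule map
$$\mathcal X\to\mathcal X\oplus\mathcal X,\qquad \xi\mapsto(\mu\xi,(1-|\mu|^2)^{1/2}\xi)$$
induces a homomorphism of Toeplitz algebras. Compressing to the Fock module of the first summand gives a unital completely positive map $\Psi_{v,\mu}$ on $\mathcal E_W$ with
$$\Psi_{v,\mu}(\ell_\xi\ell_\eta^*)=\mu^m\bar\mu^{n}\ell_\xi\ell_\eta^*\qquad(\xi\in\mathcal X^{\otimes m},\ \eta\in\mathcal X^{\otimes n}).$$
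Since $v$ was arbitrary, composing the maps $\Psi_{v,\lambda_v}$ proves (b).

Suppose $\omega(J)=0$ for an ideal $J$. The closure of $\Psi_{v,0}(J)$ is an ideal of $A$ annihilated by $\omega$, so it is zero. The map $\Psi_{v,0}$ is compression to the cyclic summand $\mathcal X^{\otimes0}$. Hence $J=0$, proving (c).

A gauge-invariant $a$ is block diagonal on the Fock module, with blocks $a_n$. With $r=|\mu|^2$, we have
$$\Psi_{v,\mu}(a)_n=r^na_n+(1-r)\sum_{k<n}r^k(a_k\otimes1).$$
Indeed, it suffices to check $a=\ell_\xi\ell_\eta^*$ with $\xi,\eta\in\mathcal X^{\otimes m}$, and then both sides equal $r^ma_n$. For $a\geq0$ it follows that $\Psi_{v,\mu}(a)\ge(1-r)\Psi_{v,0}(a)$. If $\mu$ is unitary, then $\Psi_{v,\mu}(a)=a$. Composing over $v$ proves (d). ∎

**Lemma 2.2.** *For finite $W$ there is a projection $p_W\in\mathcal E_W$ which, in every unital representation, is the projection onto $\bigcap_{w\in W}\ker s_w^*$. Moreover, $[p_W]=\chi(W)[1]$ in $K_0(\mathcal E_W)$.*

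*Proof.* Whenever $p_W$ exists, it is unique and therefore gauge-invariant. It satisfies
$$p_Wap_W=\omega(a)p_W\quad(a\in\mathcal E_W),\qquad\omega(p_W)=1.\tag{5}$$
The first identity is clear on monomials. The second holds because every $s_w^*$ annihilates the GNS vector of each state $\mathrm{ev}_z\circ\omega$, $z\in Z$. By (1) and (3), $p_W$ commutes with $s_v$ whenever $v$ is adjacent to all of $W$.

Start with $p_\emptyset=1$. Suppose the lemma holds for all subsets of $W$. Let $v\notin W$, and let $L$ be the set of its neighbours in $W$. Since $p_W\le p_L$, we have $0\le E_L(p_W)\le p_L$, and (5) gives $E_L(p_W)=p_L$.

Put $x=p_Ws_v$. By (4) and Proposition 2.1(d), there is $\kappa>0$ with
$$\kappa p_L\le x^*x\le s_v^*p_Ls_v=p_L.$$
So $u=x(x^*x)^{-1/2}$, with the inverse taken in the corner of $p_L$, is a partial isometry in $\mathcal E_{W\cup\{v\}}$. It satisfies $u^*u=p_L$ and $uu^*\le p_W$.

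The projection $p_W-uu^*$ has range $\operatorname{ran}p_W\cap\ker s_v^*$, so it is $p_{W\cup\{v\}}$. Its class is $(\chi(W)-\chi(L))[1]=\chi(W\cup\{v\})[1]$. ∎

Call a union of components *saturated*. **From now on, $F$ and $G$ denote finite saturated sets.** Let $J_F$ be the ideal of $\mathcal E$ generated by $p_F$. Since $p_F$ commutes with $s_v$ for $v\notin F$,
$$p_Fs_\alpha=\begin{cases}s_\alpha p_F&\text{if $\alpha$ has no letter in $F$},\\0&\text{otherwise.}\end{cases}\tag{6}$$

**Lemma 2.3.**

* (a) *We have $p_Fap_F=p_FE_{V\setminus F}(a)$, and $a\mapsto p_Fa$ is an isomorphism $\mathcal E_{V\setminus F}\to p_F\mathcal Ep_F$. Thus $J_F$ satisfies the UCT, $K_0(J_F)=\mathbb Z[p_F]\cong\mathbb Z$, and $K_1(J_F)=0$.*
* (b) *$p_Fp_G=p_{F\cup G}$ and $J_F\cap J_G=J_{F\cup G}$.*
* (c) *If $C=\mathbb C$ and $V$ is finite and nonempty, then $J_V\cong\mathbb K$ is essential, and $p_V$ has rank one.*

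*Proof.* (a) The formula follows from (6). Injectivity follows from $E_{V\setminus F}(p_Fa)=\omega(p_F)a=a$. The remaining assertions follow by Morita equivalence.

(b) The projections associated with distinct finite components commute, which gives the first identity. By (6), $p_Fs_\alpha s_\beta^*p_G$ is zero or $s_\alpha p_{F\cup G}s_\beta^*$. This gives the second.

(c) The GNS representation of $\omega$ is faithful by Proposition 2.1(c). By (5), $p_V$ is the projection onto its cyclic vector $\Omega$. The vectors $s_v^k\Omega$ are orthonormal, so the space is infinite-dimensional. ∎

Let $X$ be the set of all unions of finite components, with basic open sets $U_F=\{x\in X:F\subseteq x\}$. It is a countable product of Sierpiński spaces, hence second countable and sober.

Send $P\in\operatorname{Prim}\mathcal E$ to the union of the finite components $S$ with $p_S\notin P$. By Lemma 2.3(b), this continuous map makes $\mathcal E$ a C\*-algebra over $X$, with
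$$\mathcal E(U_F)=J_F,\qquad\mathcal E(U)=\overline{\sum_{F\in U}J_F}.$$

## 3. Ideals and pure infiniteness

In this section $C=\mathbb C$. For $n,N\in\mathbb N^{(V)}$, put
$$H_n=\operatorname{span}\{s_\alpha:d(\alpha)=n\},\qquad M_n=\operatorname{span}H_nH_n^*,\qquad D_N=\sum_{n\le N}M_n.$$
By (2), $H_n^*H_n\subseteq\mathbb C1$. So $M_n$ is a full matrix algebra, whose minimal projections are the $hh^*$ with $h\in H_n$ an isometry. Also by (2),
$$M_mM_n\subseteq M_{m\vee n},\qquad H_n^*M_mH_n\subseteq M_{(m-n)_+},\qquad H_nM_mH_n^*\subseteq M_{n+m}.\tag{7}$$
Hence $D_N$ is a finite-dimensional C\*-algebra. Note that $p_F\in D_{1_F}$, because $p_F$ is the kernel projection of $\sum_{v\in F}s_vs_v^*$.

**Lemma 3.1.** *Let $J$ be a gauge-invariant ideal, and let $a\in\mathcal E/J$ be positive and nonzero. Suppose that $a$ is gauge-invariant or that $T=\emptyset$. Then there are $F$ with $p_F\notin J$ and $y\in\mathcal E/J$ with $y^*ay=p_F+J$.*

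*Proof.* Scale $a$ so that its gauge average has norm one. Choose a self-adjoint polynomial $b$ whose image is within $1/4$ of $a$. If $a$ is invariant, choose $b$ invariant. The gauge average $c$ of $b$ lies in some $D_N$, and $\|c+J\|>3/4$.

*Step 1: choosing $F$.* Choose an irreducible representation $\sigma$ of $D_N$ that annihilates $J\cap D_N$ and has $\|\sigma(c)\|>3/4$. Take $n\le N$ maximal with $\sigma(M_n)\neq0$. By (7), $\sigma(M_n)$ is an ideal of the simple algebra $\sigma(D_N)$, so the two are equal.

There is therefore an isometry $h\in H_n$ such that $\sigma(hh^*)$ projects onto an eigenvector of $\sigma(c)$ with eigenvalue $\rho$, where $|\rho|>3/4$. By (7) and maximality,
$$\sigma(hgh^*)=\omega(g)\sigma(hh^*)\qquad(g\in D_{N-n}).$$
Taking $g=c':=h^*ch\in D_{N-n}$ gives $\omega(c')=\rho$.

Let $W$ be the support of $N-n$, and let $F$ be the largest saturated subset of $W$. Taking $g=p_F$ gives $\sigma(hp_Fh^*)\ne0$. Hence $p_F\notin J$.

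*Step 2: the invariant part.* Suppose $F\subsetneq W'\subseteq W$. Since $W'$ is not saturated, some $v\notin W'$ is nonadjacent to a vertex of $W'$. Its set $W''$ of neighbours in $W'$ satisfies $F\subseteq W''\subsetneq W'$. By (1),
$$s_v^{*k}gs_v^k\longrightarrow E_{W''}(g)$$
for every gauge-invariant polynomial $g\in\mathcal E_{W'}$.

Iterating from $c'\in\mathcal E_W$, we find a word $\mu$ with $\|s_\mu^*c's_\mu-E_F(c')\|<1/4$. By (5), the element $y_0=hs_\mu p_F$ satisfies
$$\|y_0^*cy_0-\rho p_F\|<1/4.$$

*Step 3: the remaining part.* By Lemma 2.3(a), $y_0^*(b-c)y_0=p_Ff$, where $f$ is a finite sum of homogeneous polynomials of nonzero degree in letters outside $F$. We claim that some word $\nu$ in letters outside $F$ satisfies $\|s_\nu^*fs_\nu\|<1/4$. This is trivial if $b=c$, so assume $T=\emptyset$.

Let $g$ be a homogeneous polynomial whose degree has a nonzero coordinate at $v\notin F$. Choose $w\ne v$ nonadjacent to $v$; then $w\notin F$. If $v$ occurs in $\alpha$ and $k\geq|\alpha|$, then (1) gives
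$$\|s_w^{*k}s_\alpha\|\le|q_{wv}|^{k-|\alpha|}.$$
Every monomial of $g$ contains $s_v$ or $s_v^*$, so $s_w^{*k}gs_w^k\to0$. These compressions preserve degrees and do not increase norms. Treating the summands of $f$ in succession proves the claim.

For $y_1=y_0s_\nu$, we obtain in $\mathcal E/J$
$$\|y_1^*ay_1-\rho p_F\|<3/4<|\rho|.$$
Thus $y_1^*ay_1$ is positive and invertible in the corner of $p_F$. Take $y=y_1(y_1^*ay_1)^{-1/2}$. ∎

**Proposition 3.2.**

* (a) *Every gauge-invariant ideal is generated by the projections $p_F$ it contains. If $T=\emptyset$, this holds for every ideal.*
* (b) *If $T=\emptyset$, then $\mathcal E$ is tight over $X$: the map $U\mapsto\mathcal E(U)$ is a lattice isomorphism onto the ideals of $\mathcal E$.*
* (c) *Suppose $T=\emptyset$ and $V\neq\emptyset$. Let $Q=\mathcal E$ if $V$ is infinite, and $Q=\mathcal E/J_V$ otherwise. Then $Q\cong Q\otimes\mathcal O_\infty$.*

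*Proof.* (a) Given such an ideal $I$, let $J$ be generated by the $p_F\in I$. If $I\ne J$, choose a nonzero positive element of $I/J$, invariant if $I$ is. Lemma 3.1 produces $p_F\in I\setminus J$, a contradiction.

(b) Surjectivity follows from (a). It remains to show that $F\notin U$ implies $p_F\notin\mathcal E(U)$.

If $F\notin U$, every $G\in U$ contains a component disjoint from $F$. Hence $p_F\in\mathcal E(U)$ would give $p_F\in J_{S_1}+\dots+J_{S_r}$ for finitely many distinct finite components $S_i$ disjoint from $F$.

Choose $v_i\in S_i$, and put $y_k=s_{v_1}^k\cdots s_{v_r}^k$. The factors commute up to phases. By (6), $J_{S_i}$ is the closed span of the elements $ap_{S_i}s_\beta^*$. By (2) and (6), $p_{S_i}s_\beta^*y_k=0$ for $k>|\beta|$. Thus $ay_k\to0$ for every $a\in\sum_iJ_{S_i}$. This is a contradiction, because $\|p_Fy_k\|=\|y_kp_F\|=1$.

(c) Let $a$ be a nonzero positive element of a quotient of $Q$. By (a) and Lemma 3.1, its hereditary subalgebra contains a projection equivalent to the nonzero image $p$ of some $p_F$. Here $F\ne V$.

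Choose distinct nonadjacent $v,w\notin F$. Both $s_vp$ and $s_wp$ are isometries in the corner of $p$, and $\|(s_vp)^*s_wp\|\le|q_{vw}|<1$. So $s_vp$ is not unitary, and $p$ is infinite.

Every nonzero hereditary subalgebra of every quotient of $Q$ therefore contains an infinite projection. A separable algebra with this property is strongly purely infinite [PR, Propositions 2.11 and 2.14]. Since $Q$ is also unital and nuclear, it absorbs $\mathcal O_\infty$ [KR]. ∎

## 4. Proof of Theorem A

We use Kirchberg's classification theorem in the following form.

**Proposition 4.1.** *Let $B,A_0,A_1$ be separable unital nuclear C\*-algebras over a second countable sober space $X$. Suppose $A_0,A_1$ are tight and $\mathcal O_\infty$-stable. Let $\pi_j:B\to A_j$ be unital homomorphisms that restrict to KK-equivalences $B(U)\to A_j(U)$ for all open $U$. Then there is an isomorphism $\phi:A_0\to A_1$ with $\phi_*\pi_{0*}=\pi_{1*}$ on K-theory.*

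*Proof.* An $E(X)$-class is invertible if its restriction to every open set is invertible [DM]. Thus $[\pi_1]\circ[\pi_0]^{-1}$ is an $E(X)$-equivalence, and it preserves the class of the unit.

The natural map $KK(X;A,A')\to E(X;A,A')$ is bijective for separable nuclear algebras over $X$ with $A$ continuous [G1]. Tight algebras are continuous, so our class is a $KK(X)$-equivalence.

A unit-preserving $KK(X)$-equivalence between separable unital nuclear tight $\mathcal O_\infty$-stable algebras is induced by an isomorphism [G2, Theorem G(b)]. ∎

If $q$ is split, universality and nuclearity give $\mathcal E_q\cong\mathcal E_{q|_T}\otimes\mathcal E_{q|_{V\setminus T}}$. We may therefore assume $T=\emptyset$ and $V\ne\emptyset$.

**The path.** On edges, write $q_{vw}=e^{i\theta_{vw}}$ with $\theta_{wv}=-\theta_{vw}$. For $z\in[0,1]$, set
$$q_{vw}(z)=\begin{cases}e^{i(1-z)\theta_{vw}}&\text{on edges},\\(1-z)q_{vw}&\text{otherwise.}\end{cases}$$
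Let $B$ be the corresponding algebra of Section 2 over $C[0,1]$. Evaluation at the endpoints gives homomorphisms
$$\pi_0:B\to A_0:=\mathcal E_q,\qquad\pi_1:B\to A_1:=C^*(A_\Gamma^+).$$
By the characterization in Lemma 2.2, $\pi_j(p_F)=p_F$. So $\pi_j$ maps $B(U)$ into $A_j(U)$.

Call $U$ *good* if $B(U),A_0(U),A_1(U)$ satisfy the UCT and both restricted maps induce isomorphisms on K-theory. The empty set is good, and each $U_F$ is good by Lemma 2.3(a).

If $U$, $U'$ and $U\cap U'$ are good, then so is $U\cup U'$. This follows from the five lemma, the two-out-of-three property of the UCT, and the identification
$$B(U\cup U')/B(U)\cong B(U')/B(U\cap U'),$$
which also holds for $A_j$. Since $U_F\cap U_G=U_{F\cup G}$, induction shows that finite unions of basic sets are good. Passing to inductive limits, every open set is good. By the UCT, all the maps $B(U)\to A_j(U)$ are KK-equivalences.

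**Infinite $V$.** Propositions 3.2 and 4.1 now give $A_0\cong A_1$.

**Finite $V$.** Divide each of the three algebras by its ideal $J_V$. The quotients are algebras over $X\setminus\{V\}$. They satisfy the hypotheses of Proposition 4.1, by Proposition 3.2, the five lemma and the UCT.

We obtain an isomorphism $\phi:Q_0\to Q_1$, where $Q_j=A_j/\mathbb K$. The maps $\pi_{1*}\pi_{0*}^{-1}$ identify the six-term sequences of the essential extensions
$$0\to\mathbb K\to A_j\to Q_j\to0.$$
This identification is the identity on $K_0(\mathbb K)=\mathbb Z[p_V]$ and is $\phi_*$ on the quotients.

Let $\tau_j$ be the Busby maps, and identify $A_j$ with the preimage of $\tau_j(Q_j)$ in $B(\ell^2)$. Put $\chi=\chi(V)$. By Lemma 2.2, the map $K_0(\mathbb K)\to K_0(A_j)$ is multiplication by $\chi$. Consider the UCT sequence
$$0\to\operatorname{Ext}^1_{\mathbb Z}(K_0(Q_0),\mathbb Z)\to\operatorname{Ext}(Q_0)\to\operatorname{Hom}(K_1(Q_0),\mathbb Z)\to0.$$
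If $\chi=0$, then $K_0(Q_0)\cong\mathbb Z$, so an extension class is determined by its index map. If $\chi\ne0$, then $K_1(Q_0)=0$, so it is determined by its extension of $K_0$-groups. In either case, $[\tau_0]=[\tau_1\phi]$.

By Voiculescu's theorem, unital essential extensions by $\mathbb K$ with the same class are conjugate by a unitary of the Calkin algebra [B, §15]. So there is such a unitary $u$ with
$$u\tau_0(Q_0)u^*=\tau_1(Q_1).$$
It remains to arrange that $u$ has index zero.

If $\chi=0$, the index map $K_1(Q_0)\to\mathbb Z$ is onto. Since $Q_0$ is properly infinite, every $K_1$-class is represented by a unitary $w\in Q_0$. Replace $u$ by a suitable $u\tau_0(w)$.

If $\chi\ne0$, we may assume, after interchanging $A_0$ and $A_1$ if necessary, that $u$ lifts to an isometry $R$ with $1-RR^*$ of finite rank $k$. The homomorphism $A_0\to A_1$, $a\mapsto RaR^*$, preserves rank-one projections and sends $[1]$ to $(1-k\chi)[1]$. Applying it to $[p_V]=\chi[1]$ gives $\chi=\chi(1-k\chi)$. Hence $k=0$.

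In both cases $u$ lifts to a unitary, and this unitary conjugates $A_0$ onto $A_1$. ∎

## 5. Proof of Theorem B

Sufficiency follows from Theorem A and the theorem of [ELR] recalled in Section 1.

For necessity, let $\phi:\mathcal E_q\otimes\mathbb K\to\mathcal E_{q'}\otimes\mathbb K$ be an isomorphism. We identify ideals and K-groups with those of the stabilizations. We repeatedly use the Morita equivalence between $J_F$ and $\mathcal E_{V\setminus F}$. For $G$ disjoint from $F$, it matches $J_{F\cup G}$ with the ideal generated by $p_G$.

**Step 1: $\phi$ permutes the ideals of the components.** For a component $S$, let $Y_S=\operatorname{Prim}(J_{V\setminus S}/J_V)$. It consists of the primitive ideals that contain $J_S$ but not the ideal of any other component.

This subquotient is Morita equivalent to $\mathcal E_S/\mathbb K$. So $Y_S$ is a circle if $|S|=1$, and a point otherwise by Proposition 3.2(b). In both cases the gauge group acts transitively on $Y_S$.

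The gauge-invariant ideal $\bigcap_{P\in Y_S}P$ contains $p_F$ exactly when $S\subseteq F$. By Proposition 3.2(a), it equals $J_S$. Since the gauge group is compact, the union of the translates of a closed subset of $\operatorname{Prim}\mathcal E$ is closed. Therefore
$$\operatorname{hull}(J_S)=\overline{Y_S}=\bigcup_{P\in Y_S}\overline{\{P\}}.$$

Every nonzero primitive ideal contains $J_V=\bigcap_SJ_S$. It thus contains some $J_S$, and hence some member of $Y_S$. Distinct members of $\bigcup_SY_S$ are incomparable. So $\bigcup_SY_S$ is exactly the space of minimal nonzero primitive ideals. The sets $Y_S$ are disjoint, connected and relatively open, so they are its connected components.

It follows that there is a bijection $S\mapsto S'$ of components with $\phi(J_S)=J_{S'}$. It restricts to a bijection $t\mapsto t'$ from $T$ to $T'$. Taking intersections gives $\phi(J_F)=J_{F'}$ for corresponding saturated sets.

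**Step 2: Euler characteristics.** The cokernel of $K_0(J_S)\to K_0(\mathcal E)$ is $\mathbb Z/\chi(S)\mathbb Z$. This proves condition 2.

We have $\phi_*[p_F]=\pm[p_{F'}]$ in $K_0(J_{F'})$. If $F\supseteq V\setminus T$, then $\mathcal E_{V'\setminus F'}$ has a noncommutative torus, possibly $\mathbb C$, as a quotient. It therefore has a tracial state, and positivity forces
$$\phi_*[p_F]=[p_{F'}]\qquad(F\supseteq V\setminus T).\tag{8}$$
In $K_0(\mathcal E)$ we have
$$[p_{V\setminus T}]=\chi(V\setminus T)[1]=\prod_{|S|>1}\chi(S)\,[1].$$
If $\phi$ comes from an isomorphism of the unital algebras, (8) gives condition 3.

**Step 3: the phases on $T$.** Fix distinct $t,u\in T$, and write $q_{tu}=e^{2\pi i\theta}$ with $0\le\theta<1$. In $\mathcal E_{\{t,u\}}$, let $I_t,I_u$ be the ideals generated by $p_{\{t\}},p_{\{u\}}$. Their intersection is $\mathbb K$, and the quotient by their sum is the rotation algebra $A_\theta$. Compose the boundary maps to obtain
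$$\delta:K_0(A_\theta)\to K_1((I_t+I_u)/I_u)=K_1(I_t/\mathbb K)\to K_0(\mathbb K)=\mathbb Z.$$
The first is the Pimsner–Voiculescu boundary map for $A_\theta=C(\mathbb T)\rtimes\mathbb Z$. The second is the index isomorphism of the Toeplitz extension. Thus $\delta$ is onto, and $\delta[1]=0$.

We recall the standard description of $K_0(A_\theta)$ from [PV, Appendix] and [E]. All tracial states induce the same map $\mathrm{tr}_*$ on it, and this map is integer-valued when $\theta=0$. For $0<\theta<1$, the group is generated by $[1]$ and the Rieffel projection. That projection has trace $\theta$, and its boundary is a generator of $K_1(C(\mathbb T))$ that does not depend on $\theta$. Hence, for a universal sign $\epsilon$,
$$\exp(2\pi i\,\mathrm{tr}_*(x))=q_{tu}^{\,\epsilon\delta(x)}\qquad(x\in K_0(A_\theta)).\tag{9}$$

Apply this to $J_F$ with $F=V\setminus\{t,u\}$. By Step 1, $\phi$ matches the two labelled ideals. By (8) for $V$, it intertwines the maps $\delta$. By (8) for $F$, it preserves the normalization of traces on the stabilized rotation algebras. Now (9) gives $q_{tu}=q'_{t'u'}$, proving condition 1.

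**Step 4: splitness.** Fix $t\in T$ and a component $S$ with $|S|>1$. We claim that $q_{tv}=1$ for all $v\in S$ if and only if distinct points of $Y_{\{t\}}$ have disjoint closures in $\operatorname{Prim}J_{V\setminus(S\cup\{t\})}$. By Step 1, the claim shows that splitness is invariant.

By Morita equivalence, assume $V=S\cup\{t\}$. For $\zeta\in\mathbb T$, let $\mathrm{ev}_\zeta$ be the character $s_t\mapsto\zeta$ of $\mathcal E_{\{t\}}\cong p_S\mathcal Ep_S$. Let $P_\zeta\in Y_{\{t\}}$ be the corresponding primitive ideal. By Lemma 2.3(a), the state $\omega_\zeta=\mathrm{ev}_\zeta\circ E_{\{t\}}$ annihilates $P_\zeta$.

If all $q_{tv}=1$, then $s_t$ is central modulo $J_{\{t\}}$, so $s_t-\zeta\in P_\zeta$. The sum of two distinct such ideals is then $\mathcal E$, so their closures are disjoint.

Conversely, suppose $\zeta=q_{vt}\ne1$ for some $v\in S$. For every monomial $a$ and all sufficiently large $k$,
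$$\omega_1(s_v^{*(k+1)}as_v^{k+1})=\omega_\zeta(s_v^{*k}as_v^k).$$
Indeed, both sides vanish if $a$ has nonzero degree at $v$. Otherwise $s_v^{*k}as_v^k\in\mathcal E_{V\setminus\{v\}}$ for large $k$, and the equality follows from (1).

A weak\* cluster point of the states on the right therefore annihilates both $P_1$ and $P_\zeta$. So $P_1+P_\zeta$ is a proper ideal, and the two closures meet. This proves the claim and completes the proof of Theorem B. ∎
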